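\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cusp}{\operatorname{Cusp}_{\psi_{N'}}}
\newcommand{\whit}{\mathcal{W}}
\newcommand{\eisen}{\mathcal{E}}
\newcommand{\desc}{\mathcal{D}}
\newcommand{\mira}{\mathcal{P}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\swrz}{\mathcal{S}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\mf}{\mathfrak}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}

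\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Whittaker--Fourier coefficients over function fields]
{Whittaker--Fourier coefficients on unitary groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Lapid--Mao formula for quasi-split unitary groups over global function fields,
with no restriction on the rank, the characteristic or the ramification.
We also show that the automorphic descent is irreducible and inverts base change on the generic cuspidal spectrum.
The local identity behind the formula comes from comparing three Schr\"odinger models of one Heisenberg group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

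Lapid and Mao \cite{LM15} conjectured an exact formula for the Whittaker--Fourier coefficient of a cusp form in terms of its Petersson norm.
For unitary groups over number fields they reduced it in \cite{LM16} to a local identity, under working assumptions on the descent of
Ginzburg--Rallis--Soudry. In this paper we prove the formula, unconditionally, in positive characteristic.

We first recall the setting. Let $E/F$ be a separable quadratic extension of global fields, $\A$ the adele ring of $F$,
and $\eta$ the quadratic character of $E/F$. Let $G'=\U_n$ be the quasi-split unitary group, $N'$ the unipotent radical of a Borel subgroup,
and $\psi_{N'}$ a non-degenerate character of $[N']$. Here and below $[X]=X(F)\bs X(\A)$, with the Tamagawa measure. For cusp forms on $[G']$ put
\[
\whit(\varphi)=\int_{[N']}\varphi(u)\psi_{N'}(u)^{-1}\,du,\qquad(\varphi,\varphi')=\int_{[G']}\varphi(g)\overline{\varphi'(g)}\,dg.
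\]
The \emph{generic spectrum} is the orthogonal complement, in the space of cusp forms, of the forms whose Whittaker function vanishes identically.
It is multiplicity free, by the uniqueness of Whittaker models. We write $\Cusp G'$ for the set of its irreducible summands.

Let $\Psi_n$ be the set of isobaric sums $\pi=\pi_1\boxplus\dots\boxplus\pi_k$ on $\GL_n(\A_E)$ in which the $\pi_i$ are distinct unitary cuspidal
representations and each $L^S(s,\pi_i,\As^{(-1)^{n-1}})$ has a pole at $s=1$. Here $\As^+$ is the Asai representation and $\As^-=\As^+\otimes\eta$.
Put $\Delta^S=\prod_{j=1}^nL^S(j,\eta^j)$.

\begin{theorem}\label{thm: main}
Let $F$ be a global function field of any characteristic and let $n\ge1$.
\begin{enumerate}
\item Weak base change is a bijection from $\Cusp G'$ onto $\Psi_n$. For $n\ge2$ its inverse is the descent of \S\ref{sec: descent},
which is therefore irreducible.
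\item Let $\sigma\in\Cusp G'$ have base change $\pi=\pi_1\boxplus\dots\boxplus\pi_k$. For $\varphi,\varphi'\in\sigma$ and every sufficiently
large finite set of places $S$,
\begin{equation}\label{eq: main}
\whit(\varphi)\overline{\whit(\varphi')}=2^{-k}\frac{\Delta^S}{L^S(1,\pi,\As^{(-1)^n})}
\int^{st}_{N'(F_S)}(\sigma(u)\varphi,\varphi')\psi_{N'}(u)^{-1}\,du.
\end{equation}
\end{enumerate}
\end{theorem}

The stable integral is the common value of the integrals over all large compact open subgroups, for the measure giving $N'(\OO_S)$ covolume one.
The Tamagawa number of $\U_n$ is $2$, so \eqref{eq: main} is the formula of \cite[Conjecture 1.1]{LM16}, where $[G']$ has volume one and the constant is $2^{1-k}$.
As in \cite{LM15}, the representation $\sigma$ is realized in the generic spectrum.
We do not consider whether it can have a second, non-generic, cuspidal realization.

Over number fields \eqref{eq: main} is a theorem of Morimoto \cite{Mor24}. His proof combines the local identity for $\U_{2n}$ over $p$-adic fields \cite{Mor19},
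the theta correspondence, and the work of Beuzart-Plessis and Chaudouard \cite{BPC} on Bessel periods.
With Theorem \ref{thm: main}, the formula now holds over every global field.
Over function fields, base change of generic representations is due to Lomel\'{\i} \cite{Lom};
the point of part (1) is its injectivity, its image and its inversion by descent.

The global outline is that of \cite{LM16}. We compute the Whittaker coefficient of the descent and its inner product with a cusp form, and we compare.
Since \cite{GRS11} is written for number fields, we prove the properties of the descent that we use, for both parities of $n$ at once.
We need only the first order term of the unramified Shimura integral, because $S$ may be enlarged at will.

At the remaining places we use test vectors of the kind introduced by Howe, Rodier \cite{Rod} and M\oe glin--Waldspurger \cite{MW87}.
The closest precedent is the paper of Lapid, Mao and Morimoto \cite{LMM}, who compute the local constants for $p$-adic symplectic groups
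with Howe vectors and root exchange. Here we let the level of the test vectors tend to infinity, so that $\U_{2n}$ contracts to a Heisenberg group.
The two sides of the local identity become two unitary intertwining operators between the same pair of Schr\"odinger models.
They agree up to a scalar of absolute value one, which is enough since the global constant is positive.
This argument needs no self-dual lattice, and so it covers wild ramification in characteristic two.

The case $n=1$ follows from Hilbert's Theorem 90 and $\operatorname{vol}[\U_1]=2$. From now on $n\ge2$ and $F$ is a function field.

\section{Notation and preliminaries}

\subsection{Groups}
Lie algebras are denoted by gothic letters. Put $r=\lfloor n/2\rfloor$ and $r'=n-r$. Fix $\alpha\in E^\times$ with $\bar\alpha=(-1)^{n-1}\alpha$.
Let $\WW$ be the hermitian space with basis $a_1,\dots,a_n,b_1,\dots,b_n$ whose only non-zero products are
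\[
\sprod{b_i}{b_{n+1-i}}=-\sprod{a_i}{a_{n+1-i}}=(-1)^i\alpha.
\]
Let $W_j$ be the span of $b_1,\dots,b_j$ and $W=W_n$. Put $G=\U(\WW)$ and $G'=\U(W)\subset G$, and let $N'$ be the upper unitriangular subgroup of $G'$.
We have $\mf g\otimes_FE=\End_E\WW$, so linear algebra in $\mf g$ can be done with matrices.

Define $e_1\in\mf g$ and a cocharacter $\hh_1$ by $e_1a_i=a_{i+1}$ (with $a_{n+1}=0$) and $\hh_1(t)a_i=t^{n+1-2i}a_i$, acting trivially on $W$.
Define $e'\in\mf g'$ and $\hh'$ by the same formulas on the $b_i$. Put $e=e_1+e'$ and $\hh=\hh_1\hh'$.
We call the gradings of $\End\WW$ by $\hh$ and by $\hh_1$ the \emph{weight} and the \emph{degree}.

Fix $\zeta\ne1$ in $E$ of norm one, and put $x_i=a_i+b_i$ and $y_i=\zeta a_i+b_i$.
The $x_i$ and the $y_i$ span complementary isotropic subspaces $L$ and $\bar L$, with stabilizers $P=MU$ and $\bar P=M\bar U$.
The basis $(x_i)$ identifies $M$ with $\operatorname{Res}_{E/F}\GL_n$, and $e\in\mf m$.
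Let $N_M$ be the upper unitriangular subgroup of $M$, $N=N_MU$ and $\bar N=N_M\bar U$.

Let $V$ (resp., $V_2$) consist of the $u\in G$ such that $u-1$ has degrees $\ge1$ (resp., $\ge2$), and let $H=V\rtimes G'$.
Thus $V$ is the unipotent radical of the stabilizer of the flag defined by $a_1,\dots,a_r$.
The Levi factor is $\operatorname{Res}_{E/F}\GL_1^r\times\U(\WW_0)$, where $\WW_0$ is $W$ for $n$ even and $W\oplus Ea_{r+1}$ for $n$ odd.
If $n$ is odd then $V_2=V$ and we put $V_1=V$. If $n$ is even, the $W$-component of $ua_{r+1}$ identifies $V/V_2$ with $W$,
and we let $V_1$ be the inverse image of $W_r$. In both cases put $R_0=V_1N'$.

Let $v_0\in V(F)$ send $b_i$ to $x_i$ for $i\le r$, send $a_i$ to $x_i$ for $i>r'$, and fix the other basis vectors.
Put $L_0=v_0^{-1}L$, $P_0=v_0^{-1}Pv_0$ and $N_0=v_0^{-1}Nv_0$. The basis $(v_0^{-1}x_i)$ of $L_0$ is
\begin{equation}\label{eq: basis}
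b_1,\dots,b_r,\ x_{r+1}\ (\text{only if $n$ is odd}),\ a_{r'+1},\dots,a_n.
\end{equation}

\begin{lemma}\label{lem: orbit}
\begin{enumerate}
\item The maximal isotropic subspaces of $\WW$ which meet the span of $a_1,\dots,a_r$ trivially form the $H(F)$-orbit of $L$. Moreover $\mf p+\mf h=\mf g$.
\item The group $H\cap P$ projects smoothly onto the subgroup $\mira\subset M$ generated by $N_M$ and the upper left $\GL_r$.
The last $r'-1$ columns of $N_M$ are the image of $V_2\cap P$.
\item The group $H\cap N$ is contained in $R_0$ and maps onto $N'$, and $V\cap N$ maps onto $V_1/V_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Bruhat decomposition, each $V(F)$-orbit contains the sum of a maximal isotropic subspace of $\WW_0$ and of one of the lines
$Ea_i$, $Ea_{n+1-i}$ for each $i\le r$. By Witt's theorem $G'(F)$ is transitive on the maximal isotropic subspaces of $\WW_0$.
Next, $\mf g/\mf p_0$ is the space of skew-hermitian forms on $L_0$. The forms vanishing on $L_0\cap\WW_0$ come from $\mf v$.
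All forms on $L_0\cap\WW_0$ come from $\mf g'$, since this space projects injectively to $W$. This proves (1).

Since $\hh_1$ preserves $L_0$ we have $H\cap P_0=(V\cap P_0)\rtimes(G'\cap P_0)$. In the basis \eqref{eq: basis} the first factor is the unipotent radical
of type $(r',1,\dots,1)$. The second maps smoothly onto $\GL_r$ if $n$ is even, and onto the mirabolic subgroup of $\GL_{r+1}$ if $n$ is odd.
This gives (2), and also $H\cap N_0=(V\cap P_0)N'$. Thus (3) holds for $N_0$.
It remains to see that $v_0$ normalizes $R_0$. This is clear for $n$ odd. For $n$ even the class of $v_0$ in $V/V_2$ is $b_{r+1}$, which $N'$ fixes modulo $W_r$.
\end{proof}

\subsection{Characters}
Fix a non-trivial character $\psi$ of $F\bs\A$ and $\theta\in E$ with $\theta+\bar\theta=1$. Extend $\psi$ to $\A_E$ by $x\mapsto\psi(\tr_{E/F}\theta x)$.
The Cayley transform
\[
c(X)=(1+\theta X)(1-\bar\theta X)^{-1}=1+X+\bar\theta X^2+\cdots
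\]
is a conjugation equivariant birational map $\mf g\to G$ in every characteristic.
For $\xi\in\mf g$ put $\chi_\xi(g)=\psi(\tr\xi(g-1))$. Then
\begin{equation}\label{eq: cocycle}
\chi_\xi(gg')=\chi_\xi(g)\chi_\xi(g')\psi\big(\tr\xi(g-1)(g'-1)\big).
\end{equation}
Write $\chi=\chi_e$, $\chi_1=\chi_{e_1}$ and $\{X,Y\}=\tr e[X,Y]$. We have $\chi=\chi_1$ on $V$, and $\chi=1$ on $U$ and $\bar U$.
The restrictions of $\chi$ to $N_M$ and $N'$ are non-degenerate characters.
The adjoint group of $G'$ permutes the non-degenerate characters of $[N']$ transitively, so we may assume that $\psi_{N'}=\chi|_{N'}$.

If $\chi$ is a character of a unipotent group $R$, we write $\phi^R(g)=\int_{[R]}\phi(ug)\chi(u)^{-1}\,du$.

\subsection{Measures}\label{sec: measures}
We always take $S$ so large that all our data are unramified outside $S$, and that the finitely many groups, subspaces, isomorphisms and
perfect pairings over $F$ which occur below extend as such to $\OO_S$. On the $F_S$-points of a vector space we take the measure giving the $\OO_S$-points covolume one.
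Our isomorphisms then preserve measures, and our perfect pairings put them in duality with respect to $\psi$.
On the $F_S$-points of a group we take the measure corresponding to the one on its Lie algebra. Outside $S$ the integral points have volume one.
The product measure is the Tamagawa measure for a unipotent group, and $\Delta^S$ times the Tamagawa measure for $G'$.

\subsection{Exchange of roots}
Let $\mf a$ be an $E$-algebra of nilpotent endomorphisms of $\WW$ which is stable under the adjoint.
Then $c$ maps $\mf r=\mf g\cap\mf a$ isomorphically onto the group $R=G\cap(1+\mf a)$.
If $\tr(e\mf a^2)=0$ then $\chi$ is a character of $R$, and $\chi(c(X))=\psi(\tr eX)$.

Let $R$ and $R'$ be two such groups, attached to $\mf a$ and $\mf a'$, and let $C=R\cap R'$. We call $(R,R')$ an \emph{exchange pair} if
$(\mf a+\mf a')^2\subset\mf a\cap\mf a'$ and the pairing $\{\cdot,\cdot\}$ on $\mf r/\mf c\times\mf r'/\mf c$ has no left kernel.
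In this case $R$ normalizes $R'$, and
\begin{equation}\label{eq: conj}
\chi(uu'u^{-1})=\chi(u')\psi(\{X,Y\}),\qquad u=c(X)\in R,\ u'=c(Y)\in R'.
\end{equation}
A character of $R'(F_v)$ or of $[R']$ is \emph{extraneous} if it agrees with $\chi$ on $C$ but is not conjugate to $\chi$ under $R(F_v)$ or $R(F)$, respectively.
The following is a form of the root exchange of \cite{GRS11}.

\begin{lemma}\label{lem: exchange}
Let $(R,R')$ be an exchange pair.
\begin{enumerate}
\item Let $\Pi$ be a smooth representation of $G(F_v)$ with no coinvariants for extraneous characters. Then
$\ell\mapsto\int_{C\bs R}\chi(u)^{-1}\ell(\Pi(u)\,\cdot\,)\,du$ is an isomorphism from $\Hom_{R'}(\Pi,\chi)$ to $\Hom_R(\Pi,\chi)$.
If $Y\in\mf r'$ is in the right kernel of the pairing, then $c(Y)$ acts on $\Pi_{C,\chi}$ by $\chi(c(Y))$.
\item If the Fourier coefficients of an automorphic form $\phi$ for extraneous characters vanish identically, then
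$\phi^R(g)=\int_{C(\A)\bs R(\A)}\phi^{R'}(ug)\chi(u)^{-1}\,du$.
\item In both cases, if the vector in question transforms by $\chi$ under $c(Y)\in R'$, then the integrand vanishes at $c(X)$ unless $\psi(\{X,Y\})=1$.
In particular it is compactly supported.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (3) follows from \eqref{eq: conj}. The characters of $R'$ extending $\chi|_C$ form an affine space under the dual of $\mf r'/\mf c$.
By \eqref{eq: conj}, $R/C$ acts on it freely by translations. In (1), $\Pi_{C,\chi}$ is the space of compactly supported sections of an equivariant sheaf
on this affine space, supported on the orbit of $\chi$. Hence $\Pi_{C,\chi}=\ind_{R'}^{RR'}\Pi_{R',\chi}$, which gives both assertions.
In (2), Fourier expansion gives $\phi^C(g)=\sum_{\gamma\in C(F)\bs R(F)}\phi^{R'}(\gamma g)$, and we integrate over $[C\bs R]$.
\end{proof}

For $0\le d\le n$ give $y_j$ the \emph{level} $j$ and $x_i$ the level $i+d$. Let $Q_d$ be the group of $u\in G$ such that $u-1$ lowers the level.
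Then $Q_n=\bar N$. (Deformations of this kind are studied in \cite{GGS} in characteristic zero.)
We write $\mf g_e$ for the centralizer of $e$ in $\mf g$, and similarly for subalgebras.

\begin{lemma}\label{lem: chain}
There is a chain $R_0,\dots,Q_0,Q_1,\dots,Q_n$ of groups normalized by $\hh$ in which consecutive terms form exchange pairs.
Between $R_0$ and $Q_0$ the pairings are perfect. For $(Q_d,Q_{d+1})$ the right kernel is spanned by an element $z_d\in\bar{\mf u}_e$,
and every extraneous character is $\chi_\xi$ for some $\xi$ which raises the level of $Q_{d+1}$ by exactly one and satisfies $\xi^n\ne0$.
\end{lemma}

\begin{proof}
Write $E_{x,y}$ for the matrix unit taking the basis vector $y$ to $x$. Consider the maps $\kappa$ from $\{1,\dots,n\}$ to itself
with increments $0$ or $1$ and with $\kappa(n+1-j)=n+1-\kappa(j)$. Let $\mf a_\kappa$ be spanned by
\[
E_{a_i,a_j},\ E_{b_i,b_j}\ (i<j),\qquad E_{a_i,b_j}\ (i<\kappa(j)),\qquad E_{b_j,a_i}\ (i>\kappa(j)).
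\]
This is an algebra stable under the adjoint, and the condition on the increments gives $\tr(e\mf a_\kappa^2)=0$.
We obtain $R_0$ if $\kappa(j)=r'$ for all $j\le r'$, and $Q_0$ if $\kappa$ is the identity.

Always $\kappa(r')=r'$. So if $\kappa$ is not the identity there is a least $j<r'$ with $\kappa(j)=\kappa(j+1)$. Suppose this value is $i+1>1$,
which holds because $\kappa(1)>1$. Lower $\kappa(j)$ to $i$ and raise $\kappa(n+1-j)$ by one. The new map has the same properties.
In the algebra, $E_{a_i,b_j}$ and its adjoint are replaced by $E_{b_j,a_{i+1}}$ and its adjoint.
None of these four units is a product of two units from the two algebras. Since $\{E_{a_i,b_j},E_{b_j,a_{i+1}}\}=1$ and the cross terms vanish,
we have an exchange pair with perfect pairing. After finitely many steps we reach $Q_0$.

In passing from $Q_d$ to $Q_{d+1}$ we remove $X_i=E_{x_i,y_{i+d+1}}$ for $i<n-d$, and add $Y_l=E_{y_{l+d},x_l}$ for $l\le n-d$.
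If $x_i$ is given the level $i+d+\frac12$, these units lower the level by $\frac12$, and the common units are those which lower it by at least $1$.
This gives the condition on products. We have $\{X_i,Y_l\}=\delta_{l,i+1}-\delta_{l,i}$. So there is no left kernel, and the right kernel is spanned over $E$ by
$\sum_lY_l$, which commutes with $e$. The extraneous characters are the $\chi_\xi$ with $\xi=e+\sum_lc_lE_{x_l,y_{l+d}}$ and $\sum c_l\ne0$.
For these $\xi^{n+d}y_1=(\sum c_l)x_n$.
\end{proof}

\section{Representations of unitary type}

\subsection{Global setting}
By L.~Lafforgue \cite{LLaf}, the local components of a unitary cuspidal representation of $\GL_m(\A_E)$ are tempered, and cuspidal representations correspond to
irreducible $\ell$-adic representations of the Weil group. By the theorems of Grothendieck and Deligne, the Rankin--Selberg and Asai $L$-functions of unitary cuspidal representations
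have no zeros on $\Re s\ge1$, and the order of the pole at $s=1$ is the multiplicity of the trivial representation.
By V.~Lafforgue \cite[\S12]{VLaf}, every cuspidal representation of $\U_m(\A)$ has a semisimple global parameter compatible with almost all of its Satake parameters.
It therefore has a weak base change, which is an isobaric sum of cuspidal representations.
By Chebotarev's theorem such a sum is determined by almost all of its components at places split over $F$.

The next statement belongs to the theory of \cite{Lom}. We include a short proof, on the lines of the argument for number fields in \cite{CKPSS}.

\begin{proposition}\label{prop: BC}
The base change $\pi$ of any $\sigma\in\Cusp G'$ lies in $\Psi_n$.
\end{proposition}

\begin{proof}
Write $\pi=\boxplus_j\pi_j\abs{\det}^{s_j}$ with $\pi_j$ unitary cuspidal and $s_j$ real. The set of the $s_j$ is symmetric about $0$.
At a split unramified place $\sigma_v$ is unitary and generic, so $\abs{s_j}<\frac12$. Choose $i$ with $s_i$ maximal and put $s_0=1+s_i$.

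Consider the Eisenstein series induced from $\pi_i\abs{\det}^s\otimes\sigma$. Its intertwining operator is the product of
\[
\frac{L^S(s,\pi_i\times\pi^\vee)L^S(2s,\pi_i,\As^{(-1)^n})}{L^S(s+1,\pi_i\times\pi^\vee)L^S(2s+1,\pi_i,\As^{(-1)^n})}
\]
and of local operators, which do not vanish identically at any $s$. So it has a pole at $s_0$, of order at least the multiplicity of $\pi_i\abs{\det}^{s_i}$ in $\pi$.
For a maximal parabolic subgroup, poles at real $s>0$ are simple, occur only for self-associate data, and give square-integrable residues \cite[IV.1.11, IV.3]{MW95}.
Hence the multiplicity is one and $\pi_i$ is conjugate self-dual.

At a split place the residue gives a unitary unramified representation of a general linear group whose real exponents are $\pm s_0$ and the $s_j$.
By \cite{Tad} these exponents form strings of step one, centered in $(-\frac12,\frac12)$. As $s_0\ge1$, the number $s_0-2\in[-1,-\frac12)$ is also an exponent.
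It can only be $-s_0$, so $s_0=1$. Thus all $s_j$ vanish, and the argument applies to every $i$.

Finally, the parameter of $\pi$ has a conjugate-duality of sign $(-1)^{n-1}$ \cite[\S8]{GGP}.
Its summands are distinct and conjugate self-dual, so each of them inherits this duality. This gives the required poles.
\end{proof}

From now on we fix $\pi=\pi_1\boxplus\dots\boxplus\pi_k\in\Psi_n$. Let $\Upsilon$ be a Hecke character of $E$ extending $\eta$ if $n$ is even, and let $\Upsilon=1$ if $n$ is odd.
Put $\tau_i=\pi_i\otimes\Upsilon$ and $\tau=\pi\otimes\Upsilon$. Then $L^S(s,\tau,\As^+)$ has a pole of order $k$ at $s=1$, and
$L^S(s,\tau,\As^-)=L^S(s,\pi,\As^{(-1)^n})$ is finite and positive there.
By Flicker's theorem \cite{Fli,FZ}, valid over all global fields, the pole of $L^S(s,\tau_i,\As^+)$ implies that $\tau_i$ has a non-zero period over the general linear group of $F$.
Integration over the flag variety of $\GL_n(F_v)$ then shows that the tempered representation $\tau_v$ is \emph{of unitary type}:
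it has a non-zero $\GL_n(F_v)$-invariant linear form.

We realize $\tau$ by Eisenstein series on $M(\A)$. Since the $\tau_i$ are distinct, this realization has a non-zero Whittaker coefficient.
Let $I(\tau,s)$ be the representation of $G(\A)$ induced from $P$ and $\tau\abs{\det}^s$. We identify a holomorphic section $\mathbf f_s$ with
the function $f_s=\mathbf f_s^N$, and we use Whittaker models in the same way locally. Let $f^\circ$ be the unramified section with $f^\circ_s(1)=1$.
Let $\Pi_v$ be the unique irreducible quotient of the standard module $I(\tau_v,\frac12)$. It is the image of the intertwining integral over $\bar U(F_v)$.

\begin{lemma}\label{lem: eis}
The limit $\eisen f=\lim_{s\to\frac12}(s-\frac12)^kE(f,s)$ of the Eisenstein series exists, and $\eisen$ factors through $\otimes_v\Pi_v$.
If $f=f_S\otimes f^\circ$ and $g\in G(F_S)$, then
\[
(\eisen f)^{\bar N}(g)=m^S\int_{\bar U(F_S)}f_{S,\frac12}(ug)\,du,\qquad
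m^S=\lim_{s\to\frac12}(s-\tfrac12)^k\frac{L^S(2s,\tau,\As^+)}{L^S(2s+1,\tau,\As^+)}\ne0.
\]
\end{lemma}

\begin{proof}
The series is the restriction to $s_1=\dots=s_k=s$ of the one induced from $\otimes_i\tau_i\abs{\det}^{s_i}$.
Its cuspidal components are intertwining operators indexed by signed permutations, and they control its singularities \cite[I.4.10]{MW95}.
Decompose them into operators of rank one. Those depending on $s_i-s_j$ are holomorphic on the unitary axis.
Those depending on $s_i+s_j$, $i\ne j$, are holomorphic at $1$, because $\tau_i\not\simeq\tau_j$ and the local integrals converge.
Those depending on $2s_i$ have at most a simple pole, and there is one for each change of sign.

Hence the limit exists, and only the elements which change all $k$ signs contribute to it.
These give exactly the cuspidal components of the leading term of the intertwining operator of $P$. That leading term therefore determines $\eisen f$,
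and it is the constant term of $\eisen f$ along $U$. Conjugate $U$ to $\bar U$ and apply the Gindikin--Karpelevich formula.
\end{proof}

\subsection{Local setting}
Fix any place $v$, and a place $w$ of $E$ above it. In this subsection groups stand for their $F_v$-points.
The use of an invariant linear form to prove the vanishing of Fourier coefficients goes back to \cite{GRS99}. The linear form below is the one of \cite[\S3.3]{LM16}.

\begin{proposition}\label{prop: vanish}
Suppose that $\xi\in\mf g$ raises the level of $Q_d$ by exactly one and $\xi^n\ne0$. Then $\Hom_{Q_d}(\Pi_v,\chi_\xi)=0$.
\end{proposition}

\begin{proof}
Let $B$ be a skew-hermitian multiple of $\sprod\cdot\cdot$. The $x_i$ and the $B$-dual basis of $\bar L$ span an $F_v$-form $\WW^\flat$ of $\WW\otimes F_v$
on which $B$ is symplectic. Let $\Sp\subset G$ be its stabilizer. The modulus function of $P\cap\Sp$ is the restriction of $\delta_P^{1/2}\abs{\det}^{1/2}$.
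Since $\tau_v^\vee\simeq\bar\tau_v$ is of unitary type, integration over $(P\cap\Sp)\bs\Sp$ gives a non-zero map $I(\tau_v^\vee,\frac12)\to C^\infty(\Sp\bs G)$.
Its image maps onto the Langlands quotient, which is $\Pi_v^\vee$. Dually, $\Pi_v$ is a subquotient of $C_c^\infty(\Sp\bs G)$.
By \cite[Theorems 6.9 and 6.15]{BZ76}, this space has no $(Q_d,\chi_\xi)$-coinvariants if $\chi_\xi$ is non-trivial on the stabilizer of every point.
So replace $\WW^\flat$ by any translate, and assume for a contradiction that $\chi_\xi$ is trivial on $Q_d\cap\Sp$.

Let $\dagger$ be the adjoint for $B$. Let $\mf a_j$ consist of the elements of $\End_{F_v}\WW^\flat$ which lower the level by at least $j$.
We claim that if $A\in\mf a_j$ and $B(x,Ax)=0$ for all $x\in\WW^\flat$, then $A=T+T^\dagger$ with $T\in\mf a_j$.
This may be checked over $E_w$, with $B$ extended bilinearly. There $\mf a_j$ consists of the $T$ such that $T$ and $T^\dagger$ both lower the level by at least $j$.
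Every flag is adapted to some symplectic basis, and in such a basis $\mf a_j$ is spanned by matrix units.
We take $T$ to correspond to the upper triangular half of the alternating matrix of $B(\cdot,A\,\cdot)$.

Let $X\in\mf q_d\cap\mf{sp}$ and start with $g=1+X$. If $g^\dagger g=1+A$ with $A\in\mf a_j$ and $j\ge2$, then the claim applies to $A$,
and replacing $g$ by $g(1-T)$ increases $j$. We arrive at $g\in Q_d\cap\Sp$ with $g\equiv1+X$ modulo $\mf a_2$. Hence $\psi(\tr\xi X)=\chi_\xi(g)=1$.

Thus $\xi$ is orthogonal to $\mf q_d\cap\mf{sp}$. Over $E_w$ the orthogonal complement of $\mf{sp}=\ker(1+\dagger)$ is the image of $1+\dagger$.
So there is $\xi'=T+T^\dagger$ such that $\xi'-\xi$ does not raise the level. We have $\xi'^\dagger=\xi'$ and $B(x,\xi'x)=0$ for all $x$.
Hence every cyclic subspace for $\xi'$ is isotropic, and has dimension at most $n$.
But if $x$ is one of the $x_i$, $y_j$ and $\xi^nx\ne0$, then $x,\xi'x,\dots,\xi'^nx$ have distinct top levels. This is a contradiction.
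\end{proof}

Therefore Lemma \ref{lem: exchange} applies to $\Pi_v$ and to $\eisen f$ at every step of the chain of Lemma \ref{lem: chain}.

\begin{corollary}\label{cor: unique}
The space $\Hom_{R_0}(\Pi_v,\chi)$ is one-dimensional.
\end{corollary}

\begin{proof}
It is isomorphic to $\Hom_{Q_0}(\Pi_v,\chi)$ and to $\Hom_{\bar N}(\Pi_v,\chi)$. The space $\WW$ is the tensor product of $W$ with a hyperbolic plane.
The special unitary group of this plane is a copy of $\SL_2(F_v)$ which commutes with $e$ and $\hh$, so it acts on $\Hom_{Q_0}(\Pi_v,\chi)$.
Its root subgroup $1+F_vz_0$ acts trivially by Lemma \ref{lem: exchange}(1). Hence the whole group acts trivially, and so does its diagonal torus $A$,
which is the split center of $M$. The isomorphisms between $Q_0$ and $Q_n$ are $A$-equivariant up to a character.
So $A$ acts on $\Hom_{\bar N}(\Pi_v,\chi)$ by scalars.

The normalized Jacquet module of $\Pi_v$ along $\bar U$ has the generic quotient $\tau_v\abs{\det}^{1/2}$.
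By the geometric lemma and the temperedness of $\tau_v$, all other constituents of the Jacquet module of $I(\tau_v,\frac12)$ have a different real exponent on $A$.
The corollary follows from the uniqueness of the Whittaker functional on $\tau_v$.
\end{proof}

\section{Fourier--Jacobi and Gelfand--Graev coefficients and descent}\label{sec: descent}

\subsection{Weil representation}
If $n$ is odd, let $\omega$ be the character $\chi_1$ of $H(\A)$. If $n$ is even, $V$ acts on $\ind_{V_1}^V\chi_1$ through a Heisenberg group.
This action extends to a representation $\omega=\otimes\omega_v$ of $H(\A)$ with two properties. First, for $p$ in the stabilizer of $W_r$ in $G'$,
\begin{equation}\label{eq: weil}
(\omega(p)\Phi)(1)=\Upsilon(\det p|_{W_r})\abs{\det p|_{W_r}}^{1/2}\Phi(1).
\end{equation}
Second, summation over $V_1(F)\bs V(F)$ is $H(F)$-invariant.

We recall why this is so in characteristic two as well. Weil's construction \cite{Weil} is made in all characteristics.
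Write elements of $G'$ as $r\times r$ block matrices for the standard skew-hermitian form, and let $c_g$ be the lower left block.
For $g$, $g'$, $gg'$ in the big cell, Weil's operators multiply with the Weil index of the hermitian form $c_g^{-1}c_{gg'}c_{g'}^{-1}$.
Diagonalizing this form shows that the index is $\gamma_v^r\eta_v(\det c_g^{-1}c_{gg'}c_{g'}^{-1})$, where $\gamma_v$ is the index of the norm form.
As in \cite{Kud}, the factor $\gamma_v^{-r}\Upsilon_v(\det c_g)$ makes the operators multiplicative on the big cell, so they extend to a representation satisfying \eqref{eq: weil}.
The second property follows from Poisson summation and $\prod_v\gamma_v=1$.

For either parity we regard $\Phi\in\omega$ as the function $g\mapsto(\omega(g)\Phi)(1)$ on $H(\A)$, which is left $(R_0,\chi_1)$-equivariant. Put
\[
\Theta_\Phi(g)=\sum_{\gamma\in V_1(F)\bs V(F)}\Phi(\gamma g).
\]
For $v\notin S$ let $\Phi^\circ$ be the $H(\OO_v)$-fixed vector with $\Phi^\circ(1)=1$. Its support in $V(F_v)$ is $V_1(F_v)V(\OO_v)$.

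\subsection{Descent map}
Following \cite{GRS11}, the descent $\desc(\pi)$ is the span of the functions
\[
D(f,\Phi)(g)=\int_{[V]}\eisen f(ug)\overline{\Theta_\Phi(ug)}\,du,\qquad g\in G'(\A).
\]
Unfolding the theta series gives
\begin{equation}\label{eq: whitdesc}
\whit(D(f,\Phi))=\int_{V_1(\A)\bs V(\A)}(\eisen f)^{R_0}(u)\overline{\Phi(u)}\,du.
\end{equation}
At each place, $D$ factors through the $G'(F_v)$-module $\desc_v=(\Pi_v\otimes\bar\omega_v)_V$.
The restriction of $\omega_v$ to $VN'$ is induced from $(R_0,\chi_1)$, so $(\desc_v)_{N',\chi}=(\Pi_v)_{R_0,\chi}$. By Corollary \ref{cor: unique},
\begin{equation}\label{eq: onegeneric}
\text{$\desc_v$ has at most one irreducible $\psi_{N'}$-generic quotient.}
\end{equation}

\begin{proposition}\label{prop: cusp}
The space $\desc(\pi)$ consists of cusp forms, and its irreducible summands have base change $\pi$.
\end{proposition}

\begin{proof}
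We may assume $\desc(\pi)\ne0$. Let $v\notin S$ be split, and use $w\mid v$ to identify $G(F_v)$ with $\GL_{2n}(F_v)$.
Write $\tau_w=\mu_1\times\dots\times\mu_n$. Then $\Pi_v$ is the unramified constituent of the representation induced from the characters $\mu_i\circ\det$ of $\GL_2$.
By the Leibniz rule \cite{BZ77}, its derivatives of order $>n$ vanish, and its $n$-th derivative is zero or $\tau_w\abs{\det}^{-1/2}$.

Let $V^{(i)}$ be the unipotent group spanned by the $E_{a_l,a_{l'}}$ with $l<l'$, the $E_{a_l,b_j}$ with $l<i$, and the $E_{b_j,a_l}$ with $l>i$.
It is normalized by $G'$. Up to a twist by a character of $G'$, $\omega_v$ is induced from $(V^{(r')}G',\chi_1)$.
In that model the $(V_1,\chi_1)$-equivariant functional is an integral over a quotient of $V_1$.
So by \eqref{eq: weil} the twist is $\Upsilon_w\circ\det$ times a positive character.
The proof of Lemma \ref{lem: exchange}, with $e_1$ in place of $e$, applies to $(V^{(i+1)},V^{(i)})$, where the pairing is perfect.
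Finally, the $(V^{(1)},\chi_1)$-coinvariants of $\Pi_v$ are its $n$-th derivative up to a positive character, since the higher derivatives vanish.
Thus $\desc_v\simeq\pi_w\abs{\det}^a$ with $a$ real. The center of $G'$ is anisotropic, so $a=0$.

Suppose that some $D(f,\Phi)$ is not cuspidal, and take a parabolic subgroup minimal among those along which it has a non-zero constant term.
This constant term is a cuspidal function on the Levi subgroup. It is finite under the spherical Hecke algebra at one split place, and hence under the center.
We get a cuspidal representation of a proper Levi subgroup whose induction has the Satake parameter of $\pi_w$ at almost all split places.
If $\pi'$ is one of its general linear factors, then $\pi$ contains the isobaric sum of $\pi'$ and its conjugate dual.
This is impossible, as the $\pi_i$ are distinct and conjugate self-dual. The last assertion also follows from $\desc_v\simeq\pi_w$.
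\end{proof}

\section{Shimura integrals}

\subsection{Unfolding}
For a local Whittaker function $W'$ on $G'$, viewed as a function on $H$, put
\[
J(f,\Phi,W',s)=\int_{(H\cap N)\bs H}f_s(g)\overline{\Phi(g)W'(g)}\,dg.
\]

\begin{lemma}\label{lem: unfold}
Let $\varphi$ be a cusp form on $[G']$ and put $\Xi=\Theta_\Phi\varphi$. Then $\int_{[H]}E(f,s)\overline\Xi$ vanishes if $\varphi^{N'}=0$.
In general, for $\Re s$ large it equals the adelic integral $J(f,\Phi,\varphi^{N'},s)$, provided that the latter converges absolutely.
\end{lemma}

\begin{proof}
Cusp forms are compactly supported on $[G']$, so we may insert the series $E(f,s)$, which is indexed by the maximal isotropic subspaces $L'$.
Take $L'$ in the normal form used in the proof of Lemma \ref{lem: orbit}, and suppose that $a_i\in L'$ for some $i\le r$. Choose $i$ maximal.
There is $x\in L'$ with $\sprod{a_{i+1}}x\ne0$: take $x\in L'\cap\WW_0$ if $n$ is odd and $i=r$, and $x=a_{n-i}$ otherwise. The elements
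\[
1+z\sprod{\cdot}{x}a_i-\bar z\sprod{\cdot}{a_i}x,\qquad z\in\A_E,
\]
lie in $V_2$ and in the unipotent radical of the stabilizer of $L'$, and $\chi_1$ is non-trivial on them. So the $V(F)$-orbit of $L'$ contributes zero.
By Lemma \ref{lem: orbit} we are left with the integral of $\mathbf f_s\overline{\Xi^{H\cap U}}$ over $(H\cap P)(F)\bs H(\A)$.

For fixed $g$, the function $p\mapsto\Xi^{H\cap U}(pg)$ is defined on $[\mira]$ and transforms by $\chi$ under the last $r'-1$ columns.
We claim that it is cuspidal on the mirabolic subgroup of $\GL_{r+1}$. To check this, replace $P$ by $P_0$.
The constant term of type $(j,r+1-j)$ is an integral of $\Xi$ over a group which contains the unipotent radical $U_j'$ of the stabilizer of $W_j$ in $G'$.
If $n$ is odd, it vanishes because $\varphi$ is cuspidal. If $n$ is even, the group also contains a lift of $W_j\subset V/V_2$.
Integration over this lift leaves the terms of $\Theta_\Phi$ with $\gamma\in W_j^\perp/W_r$.
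By \eqref{eq: cocycle} these terms are $U_j'(\A)$-invariant, since $(u-1)\gamma\in W_j$ is orthogonal to $\gamma$ for $u\in U_j'$. The claim follows.

The Fourier expansion of Piatetski-Shapiro and Shalika \cite{Sha} now gives
\[
\Xi^{H\cap U}(g)=\sum_{\gamma\in(H\cap N)(F)\bs(H\cap P)(F)}\Xi^{H\cap N}(\gamma g).
\]
By Lemma \ref{lem: orbit}(3), integration over $[V\cap N]$ leaves only the term $\gamma=1$ of $\Theta_\Phi$, and then $\Xi^{H\cap N}=\Phi\varphi^{N'}$.
Both assertions follow.
\end{proof}

\subsection{Unramified places}
Suppose that $\sigma\in\Cusp G'$ has base change $\pi$. For $v\notin S$ let $W'^\circ$ be the normalized unramified Whittaker function of $\sigma_v$.
Write $q=q_v$, and let $\tr\pi_w$ be the trace of the Satake parameter of $\pi_w$.

\begin{lemma}\label{lem: unram}
For $\Re s\ge\frac12$ the integral $J_v(s)=J(f^\circ,\Phi^\circ,W'^\circ,s)$ converges absolutely, and the integral of the absolute value is $1+O(q^{-\Re s-1/2})$.
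Uniformly in $v$ and $s$,
\[
J_v(s)=\begin{cases}1+q^{-s-\frac12}\sum_{w\mid v}\abs{\tr\pi_w}^2+O(q^{-2})&\text{if $v$ splits,}\\ 1+O(q^{-2})&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $B'=T'N'$ be the Borel subgroup of $G'$ and $K=G(\OO_v)$. Let $T_0$ be the maximal torus of $G$ which is diagonal in the $a_i$ and $b_i$,
except that for $n$ odd we use $x_{r+1},y_{r+1}$ in place of $a_{r+1},b_{r+1}$. Put $B_0=T_0N_0$ and $B_1=T_0(N_0\cap\U(\WW_0))V$.
Let $V^-$ be the intersection of $V$ with the unipotent group opposite to $N_0$. Its roots, in the basis \eqref{eq: basis}, are the $-\epsilon_i-\epsilon_j$ with $\max(i,j)>r'$. Then
\[
J_v(s)=\sum_{t\in T'(F_v)/T'(\OO_v)}\delta_{B'}(t)^{-1}\overline{W'^\circ(t)}\int_{V^-}f^\circ_s(v_0ut)\overline{\Phi^\circ(v_0ut)}\,du.
\]

Write the classes in $T_0(F_v)/T_0(\OO_v)$ as $\varpi^\mu$, where $\mu=(\mu_{i,w})$ is indexed by $i\le n$ and $w\mid v$.
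Define $\abs\mu$ by $\abs{\det\varpi^\mu|_{L_0}}=q^{-\abs\mu}$. Split it as $\abs\mu'+\abs\mu''$, the contributions of $i\le r'$ and of $i>r'$.
The Iwasawa decomposition in $\U(\WW_0)$ gives $t\in(N_0\cap\U(\WW_0))\varpi^\lambda K$, with $\lambda_{i,w}=0$ for $i>r'$.
Here $t\in\varpi^\lambda K$ unless $n$ is odd and $v$ splits. In that case a middle entry of $t$ of valuation $m$ gives $\lambda_{r+1}=(\max(m,0),\max(-m,0))$.
So $\lambda$ determines $t$. We have
\[
\delta_{B_1}(\varpi^\lambda)^{1/2}\abs{\Phi^\circ(v_0ut)}\le\delta_{B'}(t)^{1/2}q^{-\abs\lambda/2}.
\]
The last factor comes from \eqref{eq: weil} if $n$ is even, and from the modulus functions if $n$ is odd.

Divide the integral according to the $\mu$ with $ut\in N_0\varpi^\mu K$, and put $\nu=\mu-\lambda$.
By the Gindikin--Karpelevich formula, the corresponding set of $u$ has volume at most
$p(\nu)\delta_{B_1}(\varpi^\lambda)^{1/2}\delta_{B_0}(\varpi^\mu)^{-1/2}$, where $p$ is the partition function of the coroots opposite to $V^-$.
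Both $\tau_v$ and $\sigma_v$ are tempered. By the Casselman--Shalika formula \cite{CS}, only dominant $\mu$ occur, and the pair $(\lambda,\mu)$ contributes at most
\begin{equation}\label{eq: term}
q^{-\abs\lambda/2-\abs\mu\Re s}
\end{equation}
times a polynomial in $\lambda$ and $\mu$ which depends only on $n$.

From the shape of the coroots, $\nu$ has non-negative entries and $\abs\nu\le2\abs\nu''=2\abs\mu''$.
By dominance $\mu$ also has non-negative entries, and $\abs\mu''\le\abs\mu'$. Hence \eqref{eq: term} is at most $q^{-\abs\mu'-\abs\mu(\Re s-1/2)}$,
and the number of pairs with given $\abs\mu'$ is polynomially bounded. So the terms with $\abs\mu'\ge2$ add up to $O(q^{-2})$.

If $\abs\mu'=0$ then $\lambda=\mu=0$, and the contribution is $1$. This proves the bound for the absolute value.
If $\abs\mu'=1$ then $v$ splits, $\mu$ is supported at one place $w$, and it is either $(1,0,\dots,0)$ or, for $n=2$, $(1,1)$.
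In the first case $\nu=0$, $t=\varpi^\mu$, $u\in tV^-(\OO_v)t^{-1}$, and $t^{-1}v_0t$ is integral.
By \eqref{eq: weil} and the Casselman--Shalika formula the contribution is $q^{-s-1/2}\abs{\tr\pi_w}^2$.

In the second case $\nu$ is a single coroot, with $\delta_{B_0}(\varpi^\nu)^{-1/2}=q^2$. The three coordinates of $t^{-1}ut\in V^-$ lie in $\varpi^{-1}\OO_v$,
and the support of $\Phi^\circ$ determines two of them modulo $\OO_v$. So $t^{-1}ut$ runs over a set of volume at most $q$, in place of the bound $q^2$ used above.
This term is therefore $O(q^{-2})$.
\end{proof}

\begin{corollary}\label{cor: inner}
There are constants $\Gamma^S$, tending to $1$ as $S$ exhausts the places of $F$, with the following property.
Let $f=f_S\otimes f^\circ$, $\Phi=\Phi_S\otimes\Phi^\circ$, and $\varphi\in\sigma$ with $\varphi^{N'}=W'_S\otimes W'^\circ$.
If $f_S$ has compact support on $(H\cap N)\bs H$, uniformly in $s$, then
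\[
(D(f,\Phi),\varphi)=2^k\,\Gamma^Sm^S\,\frac{L^S(1,\tau,\As^-)}{\Delta^S}\,J(f_S,\Phi_S,W'_S,\tfrac12).
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem: unram},
\[
\prod_{v\notin S}J_v(s)=\frac{L^S(s+\frac12,\tau\times\tau^\vee)}{L^S(2s+1,\tau,\As^+)}\,\Gamma^S(s),
\]
where $\Gamma^S(s)=\prod_{v\notin S}(1+O(q_v^{-2}))$ converges uniformly on $\Re s\ge\frac12$. Put $\Gamma^S=\Gamma^S(\frac12)$.
The numerator is the product of the two Asai $L$-functions, and $L^S(s+\frac12,\tau,\As^+)/L^S(2s,\tau,\As^+)$ tends to $2^k$ as $s\to\frac12$.
Now apply Lemma \ref{lem: unfold} and \S\ref{sec: measures}, multiply by $(s-\frac12)^k$, and let $s$ decrease to $\frac12$.
\end{proof}

\section{The local identity}

In this section groups and Lie algebras stand for their $F_S$-points. Let $t=(\varpi_v^m)_{v\in S}$ with $m\to\infty$.
All statements are meant for $t$ small enough, and ``bounded'' means lying in a compact set independent of $t$.
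We write $\doteq$ for equality up to a factor $\abs t^a$, where the integer $a$ depends only on $n$ and on the formula in question.

\subsection{Contraction to a Heisenberg group}
For $X\in\mf g$ put $[X]=\hh(t)^{-1}c(tX)\hh(t)$. On any smooth representation let $\rho_t(X)$ be the action of $[X]$ multiplied by $\chi([X])^{-1}$.
We have $\hh(t)e\hh(t)^{-1}=t^{-2}e$. So \eqref{eq: cocycle} gives, for bounded $X$ and $Y$,
\begin{equation}\label{eq: contraction}
\rho_t(X)\rho_t(Y)=\psi(\tr eXY)\,\rho_t(X+Y+O(t)).
\end{equation}
Let $\mathcal H=\mf g\times\C^1$ be the group defined by the cocycle $\psi(\tr eXY)$. We identify $X$ with $(X,1)$ and write the product as $X\cdot Y$.
A function on $\mf g$ is extended to $\mathcal H$ by $\mathsf f(X,z)=z\mathsf f(X)$. The commutator is $\psi(\{X,Y\})$, and its radical is $\mf g_e$.
Since $\mf g_e$ has weights $\le0$, the cocycle is trivial on it, so it is a central subgroup of $\mathcal H$.
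It has dimension $4n$, and since $\mf g'\cap\mf p=0$ we have
\begin{equation}\label{eq: ge}
\mf g_e=\mf p_e\oplus\bar{\mf u}_e=\mf p_e\oplus\mf g'_e.
\end{equation}

A family of vectors $v_t$ is \emph{localized} if there is a lattice $\Lat\subset\mf g$, independent of $t$, such that $\rho_t(\Lat)$ fixes $v_t$.
On such a family the term $O(t)$ in \eqref{eq: contraction} can be dropped, and the families $\rho_t(Y)v_t$ with $Y$ bounded are localized for a common lattice.
A localized family of functions $f_t$ on $G$ has the \emph{symbol} $\mathsf f$ if $(\rho_t(X)f_t)(1)=\mathsf f(X)$ for bounded $X$.
Then $\rho_t(Y)f_t$ has the symbol $X\mapsto\mathsf f(X\cdot Y)$. The same terms apply to $M$ and $G'$.

Let $(G_1,N_1)$ be $(M,N_M)$ or $(G',N')$, and let $\bar{\mf b}_1\supset\mf g_{1,e}$ be the lower triangular subalgebra.
The pairing $\{\cdot,\cdot\}$ between $\bar{\mf b}_1/\mf g_{1,e}$ and $\mf n_1$ is perfect. Fix a lattice $\Lambda\subset\mf n_1$.
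For a vector $v$ in a smooth representation of $G_1$ define the Howe vector
\[
v_t=\operatorname{vol}(\Lambda)^{-1}\int_\Lambda\rho_t(X)v\,dX.
\]
It is the average of $v$ against $\chi^{-1}$ over the compact open subgroup $[\Lambda]$ of $N_1$.

\begin{lemma}\label{lem: howe}
The family $v_t$ is localized. If $v$ is a Whittaker function with $v(1)=1$, then $v_t$ has a symbol. This symbol is left $\mf n_1$-invariant,
and on $\bar{\mf b}_1$ it is the characteristic function of $\{Y:\psi(\{Y,\Lambda\})=1\}$.
\end{lemma}

\begin{proof}
For bounded $Y\in\bar{\mf b}_1$ we have $[Y]\to1$ and $\chi([Y])=1$, so $\rho_t(Y)v=v$. For $X\in\Lambda$ write $[Y][X]=[X'][Y']$ with
$X'=X+O(t)\in\mf n_1$ and $Y'=Y+O(t)\in\bar{\mf b}_1$. The analytic map $X\mapsto X'$ and its derivative are within $O(t)$ of the identity,
so it is a measure preserving bijection of $\Lambda$. By \eqref{eq: cocycle},
\[
\rho_t(Y)v_t=\operatorname{vol}(\Lambda)^{-1}\int_\Lambda\psi(\{Y,X\})\rho_t(X)v\,dX.
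\]
Since $v_t$ is also fixed by $\rho_t(\Lambda)$, all the assertions follow.
\end{proof}

\begin{lemma}\label{lem: support}
\begin{enumerate}
\item Let $W_t$ be a localized family of Whittaker functions on $M$. If $p\in\mira$ and $W_t(p)\ne0$, then $p\in N_M[X]$ with $X$ bounded.
\item Let $v_t$, $v_t'$ be localized families in a unitary representation of $G'$. If $u\in N'$ and $(uv_t,v_t')\ne0$, then $u=[X]$ with $X$ bounded.
\end{enumerate}
The bounds depend only on the lattice $\Lat$.
\end{lemma}

\begin{proof}
Conjugate by $\hh(t)$ and shrink $\Lat$. The characters of $c(t\Lat)$ and of $N_M$ are then both given by $c(X)\mapsto\psi(t^{-2}\tr eX)$.
In (1), the characters of $c(t\Lat)$ and $p^{-1}N_Mp$ must agree on the intersection.
By Pontryagin duality there is $\xi=e+O(t)$ such that $\xi'=p\xi p^{-1}$ differs from $e$ by an upper triangular matrix.

For an $n\times n$ matrix $\xi$ let $\mathbf k(\xi)$ be the matrix with rows $\ell\xi^{n-1},\dots,\ell\xi,\ell$, where $\ell=(0,\dots,0,1)$.
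Then $\mathbf k(\xi)=1+O(t)$ and $\mathbf k(\xi')\in N_M$. Since $\ell p=\ell$, we have $p=\mathbf k(\xi')^{-1}\mathbf k(\xi)$. This proves (1).
In (2) the same argument gives $\xi'=u\xi u^{-1}$ with both $\xi$ and $\xi'$ equal to $e'+O(t)$. Hence $u=\mathbf k(\xi')^{-1}\mathbf k(\xi)=1+O(t)$.
\end{proof}

In particular the stable integral in \eqref{eq: main} exists. Indeed, over a compact open subgroup containing $[\Lambda]$ we may replace both vectors by their Howe vectors,
and then the integrand has compact support.

\subsection{Test data}
Let $W_t$ be the Howe vector of a Whittaker function of $\tau_S$ with value $1$ at the identity, and let $\mathsf W$ be its symbol.
Fix a lattice $\Lambda'\subset\bar{\mf u}$. Define a holomorphic section $f_t$, supported in $P\bar U$, by
\[
f_{t,s}(um\bar u)=\delta_P(m)^{1/2}\abs{\det m}^sW_t(m)\,1_{[\Lambda']}(\bar u).
\]
For $X\in\Lambda'$ and $Z$ in a small lattice we have $[X][Z]=[Z_1][Z_2][X']$, where $Z_1\in\mf u$, $Z_2\in\mf m$ and $X'-X\in\bar{\mf u}$ are small.
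By \eqref{eq: cocycle}, $\chi([Z_2])=\chi([Z])$. So $f_t$ is localized. Its symbol is
\[
\mathsf f(X_1\cdot X_2\cdot X_3)=\mathsf W(X_2)1_{\Lambda'}(X_3),\qquad(X_1,X_2,X_3)\in\mf u\times\mf m\times\bar{\mf u}.
\]
We also allow $f_t$ to be replaced by $\rho_t(Y)f_t$ with $Y$ fixed. In all cases $\mathsf f$ is left invariant under $\mf n$ and $\mf m_e$, and compactly supported modulo these.

We claim that
\begin{equation}\label{eq: suppH}
g\in H,\ f_{t,s}(g)\ne0\quad\Longrightarrow\quad g\in(H\cap N)[X]\ \text{ with $X\in\mf h$ bounded.}
\end{equation}
Indeed, $\hh(t)$ normalizes $H$, $P$ and $N$, and $H\to P\bs G$ is a submersion by Lemma \ref{lem: orbit}(1).
So $g=p[Y]$ with $p\in H\cap P$ and $Y\in\mf h$ bounded. Now apply Lemma \ref{lem: support}(1) to the restriction of $\rho_t(Y)f_t$ to $M$,
and lift from $\mira$ to $H\cap P$ by Lemma \ref{lem: orbit}(2).

Next fix $\Phi\in\omega_S$. The function $\phi=\chi_1^{-1}\Phi$ on $V$ factors through $V/V_2=\mf v/\mf v_2$.
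Let $\Phi_t$ be the multiple of $\omega(\hh'(t))^{-1}\Phi$ such that $\Phi_t(u)=\Phi(\hh'(t)u\hh'(t)^{-1})$ for $u\in V$. Then
\begin{equation}\label{eq: Phit}
\omega([Y])\Phi_t=\Phi_t\quad(Y\in\mf g'\text{ bounded}),\qquad\Phi_t([X])=\chi([X])\phi(X)\quad(X\in\mf v).
\end{equation}
Put $D_t=D(f_t\otimes f^\circ,\Phi_t\otimes\Phi^\circ)$. This is a localized family for $G'$. Finally, put
\[
\mathsf A(Y)=\int_{(\mf v\cap\mf n)\bs\mf v}\mathsf f(X\cdot Y)\overline{\phi(X)}\,dX\quad(Y\in\mf g'),\qquad
\mathsf I=\int_{\mf g'_e}\mathsf A(Y)\,dY.
\]
By \eqref{eq: suppH} both integrands have compact support, and $\mathsf A$ has compact support on the lower triangular subalgebra $\bar{\mf b}'$.
We show that each side of \eqref{eq: main} reduces to $\mathsf I$.

\subsection{Whittaker coefficient of the descent}

\begin{proposition}\label{prop: whit}
We have $\whit(D_t)\doteq\epsilon\,m^S\,\mathsf I$, where $\epsilon$ is a constant of absolute value one. The test data can be chosen so that $\mathsf I\ne0$.
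\end{proposition}

\begin{proof}
Let $\mf r$ be $\mf n$ or the Lie algebra of a member of the chain of Lemma \ref{lem: chain}. Then $\mf r$ is a subgroup of $\mathcal H$,
and its image $\mf r^\flat$ in the symplectic space $\mf g/\mf g_e$ is Lagrangian.
For $\mf n$ and $\bar{\mf n}$ this holds because the image has dimension $2n^2-2n$.
It passes along the chain because, for each exchange pair, $\mf r^\flat/\mf c^\flat$ and $\mf r'^\flat/\mf c^\flat$ are in perfect duality.
Let $\swrz(\mf r)$ be the space of smooth functions on $\mathcal H$ which are left invariant under $\mf r$ and $\mf g_e$ and compactly supported modulo these.
It is a Schr\"odinger model of the irreducible representation of $\mathcal H/\mf g_e$.

Suppose that $\mf r\cap(\mf r'+\mf g_e)\subset(\mf r\cap\mf r')+\mf g_e$. Then the integral
\[
\mathcal F_{\mf r,\mf r'}:\swrz(\mf r')\to\swrz(\mf r),\qquad
\mathcal F_{\mf r,\mf r'}\mathsf g(Y)=\int_{(\mf r^\flat\cap\mf r'^\flat)\bs\mf r^\flat}\mathsf g(X\cdot Y)\,dX
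\]
is well defined. It is a partial Fourier transform up to multiplication by functions of absolute value one.
By \S\ref{sec: measures} it is therefore a \emph{unitary} intertwining operator.

The condition holds for the exchange pairs, and for $(\bar{\mf n},\mf n)$. It also holds for $(\mf r_0,\mf n)$.
To see this, let $X\in\mf r_0\cap(\mf n+\mf g_e)$. By \eqref{eq: ge} there is $Z\in\mf g'_e$ with $X-Z\in\mf h\cap(\mf n+\mf m_e)$.
By Lemma \ref{lem: orbit}(2) the $\mf m$-component of $X-Z$ has zero last row. An element of $\mf m_e$ is determined by its last row,
so $X-Z\in\mf h\cap\mf n\subset\mf r_0$. Then $Z\in\mf n'\cap\mf g'_e=0$, and $X\in\mf n$.

Let $\mathsf f^\natural\in\swrz(\mf n)$ be the integral of $\mathsf f$ over $\mf p_e\bs\mf g_e$. It is non-zero.
By Lemma \ref{lem: eis}, the support of $f_t$, and the first decomposition in \eqref{eq: ge}, for bounded $Y$ we have
\[
(\rho_t(Y)\eisen f_t)^{\bar N}(1)\doteq m^S\int_{\bar{\mf u}}\mathsf f(X\cdot Y)\,dX=m^S\,\mathcal F_{\bar{\mf n},\mf n}\mathsf f^\natural(Y).
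\]
Here we omit $f^\circ$ from the notation. Now go back along the chain using Lemma \ref{lem: exchange}(2).
By part (3) of that lemma, only integral points contribute outside $S$. At $S$ only the points $[X]$ with $X$ bounded modulo $\mf c$ contribute,
because $X\mapsto t\hh(t)^{-1}X\hh(t)$ preserves $\{\cdot,\cdot\}$. So each step applies the corresponding operator $\mathcal F$. We obtain
\[
(\rho_t(Y)\eisen f_t)^{R_0}(1)\doteq m^S\,\mathcal F\mathsf f^\natural(Y),
\]
where $\mathcal F:\swrz(\mf n)\to\swrz(\mf r_0)$ is a product of unitary intertwining operators.
By Schur's lemma, $\mathcal F=\epsilon\mathcal F_{\mf r_0,\mf n}$ with $\abs\epsilon=1$. By \eqref{eq: whitdesc} and \eqref{eq: Phit},
\[
\whit(D_t)\doteq\epsilon\,m^S\int_{\mf v_1\bs\mf v}\mathcal F_{\mf r_0,\mf n}\mathsf f^\natural(X)\overline{\phi(X)}\,dX.
\]
By Lemma \ref{lem: orbit}(3), $(\mf r_0\cap\mf n)\bs\mf r_0=(\mf v\cap\mf n)\bs\mf v_1$. Together with the second decomposition in \eqref{eq: ge},
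this shows that the last integral is $\mathsf I$.

After replacing $f_t$ by a suitable $\rho_t(Y)f_t$ we have $\mathcal F_{\mf r_0,\mf n}\mathsf f^\natural(0)\ne0$. Then $\mathsf I\ne0$ for a suitable $\phi$.
\end{proof}

\subsection{Fourier coefficient of the inner product}
Suppose again that $\sigma\in\Cusp G'$ has base change $\pi$. Take $\varphi\in\sigma$ unramified outside $S$ with $\whit(\varphi)=1$, and let $\varphi_t$ be its Howe vector.
Then $\whit(\varphi_t)=1$. Let $W'_t$ be the $S$-component of the Whittaker function of $\varphi_t$, and $\mathsf W'$ its symbol.

\begin{proposition}\label{prop: inner}
We have
\[
\int^{st}_{N'}(uD_t,\varphi_t)\chi(u)^{-1}\,du\doteq2^k\,\Gamma^Sm^S\,\frac{L^S(1,\tau,\As^-)}{\Delta^S}\,\mathsf I.
\]
\end{proposition}

\begin{proof}
Replace $u$ by $u^{-1}$. By Lemma \ref{lem: support}(2), the left-hand side is $\doteq\int(D_t,\rho_t(X)\varphi_t)\,dX$,
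taken over any sufficiently large fixed lattice in $\mf n'$. By \eqref{eq: suppH}, Corollary \ref{cor: inner} applies to the integrand.
In the local integral we use the coordinates $[X'][Y]$ with $X'\in(\mf v\cap\mf n)\bs\mf v$ and $Y\in\bar{\mf b}'$, which are bounded on the support.
By \eqref{eq: Phit},
\[
J(f_t,\Phi_t,\rho_t(X)W_t',\tfrac12)\doteq\int_{\bar{\mf b}'}\mathsf A(Y)\overline{\mathsf W'(Y\cdot X)}\,dY
=\int_{\bar{\mf b}'}\mathsf A(Y)\overline{\mathsf W'(Y)}\,\psi(\{X,Y\})\,dY.
\]
By Fourier inversion, the integral of this over $X\in\mf n'$ is the integral of $\mathsf A\overline{\mathsf W'}$ over $\mf g'_e$.
That is $\mathsf I$, since $\mathsf W'=1$ on $\mf g'_e$ by Lemma \ref{lem: howe}.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

Let $\pi\in\Psi_n$. The space $\desc(\pi)$ is non-zero by Proposition \ref{prop: whit}, and cuspidal with base change $\pi$ by Proposition \ref{prop: cusp}.
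By Lemma \ref{lem: unfold} it lies in the generic spectrum, so it is multiplicity free. By \eqref{eq: onegeneric} all its irreducible summands are isomorphic.
Hence $\desc(\pi)\in\Cusp G'$.

Conversely, let $\sigma\in\Cusp G'$. Its base change $\pi$ lies in $\Psi_n$ by Proposition \ref{prop: BC}.
Choose the test data with $\mathsf I\ne0$. By Proposition \ref{prop: inner}, with $S$ so large that $\Gamma^S\ne0$, $\sigma$ is not orthogonal to $\desc(\pi)$.
Thus $\sigma=\desc(\pi)$. This proves part (1).

The stable integral in \eqref{eq: main} is a positive semi-definite hermitian form which is $(N',\psi_{N'})$-equivariant in each variable.
It is non-zero by Proposition \ref{prop: inner}. By the uniqueness of Whittaker functionals, \eqref{eq: main} holds for vectors unramified outside $S$ with some constant $c_\sigma>0$ in place of $2^{-k}$.

This constant does not depend on $S$. Indeed, for a unit unramified vector the local stable integral is
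$\prod_{j=1}^nL(j,\eta_v^j)/L(1,\pi_v,\As^{(-1)^n})$ by \cite[Proposition 2.14]{LM15}.
The proof there writes the stable integral for a principal series as a product of two Jacquet integrals and applies the Casselman--Shalika formula.
It does not use the characteristic.

Now apply the identity to $D_t,\varphi_t\in\sigma$. Propositions \ref{prop: whit} and \ref{prop: inner} give
\[
\epsilon\abs t^a=2^kc_\sigma\Gamma^S
\]
for a fixed integer $a$ and all small $t$. The right-hand side does not depend on $t$, so $a=0$ and $c_\sigma=2^{-k}\abs{\Gamma^S}^{-1}$.
As $S$ grows, $\Gamma^S$ tends to $1$. Hence $c_\sigma=2^{-k}$, which proves part (2). \qed

\end{document}
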